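\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, textwidth=14cm, top=3cm]{geometry}

\title{A short proof of the Korn inequality for variable coefficients in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\Omega_{\varepsilon}}
\newcommand{\gD}{\Gamma_{\varepsilon}^D}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gahn's Korn inequality with continuous matrix coefficients on a periodically perforated domain, whose constant is independent of the period. The result is obtained in full: for all dimensions and all $p\in(1,\infty)$, for compact families of coefficients, and for isolated as well as connected perforations. No extension operator is used. We approximate the vector field by an affine map in each cell and interpolate the values of these maps at the vertices of the grid. The interpolant is defined on the unperforated domain and satisfies the Dirichlet condition exactly, so that the Korn inequality for a fixed domain applies to it.
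\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the inequality
\begin{align}\label{ineq:Korn}
\|v\|_{W^{1,p}(\oeps)} \le C \|\sym(A\nabla v)\|_{L^p(\oeps)},
\end{align}
due to Gahn \cite[Theorem 3.1]{Gahn}. Here $\oeps$ is obtained by perforating a box $\Omega$ with period $\eps$, the field $v$ vanishes on a part of the outer boundary, and $A$ ranges over a compact set of continuous matrix fields with positive determinant. The content of the theorem is that $C$ does not depend on $\eps$. It is the central estimate of \cite{Gahn}: with $A$ the transposed deformation gradient, it turns a bound for the frame-indifferent viscous dissipation into a bound for the velocity gradient. The second order extension operator and the application to viscoelasticity in \cite{Gahn} are not treated here.

The proof in \cite{Gahn} freezes $A$ in each cell and extends $v$ into the holes by an operator adapted to the frozen coefficients. This operator is assembled from the strain-preserving local extensions of \cite{GJN}. Connected perforations require a second construction, with extensions on overlapping patches of cells and a partition of unity. In that case the extension also loses the boundary condition, which is compensated by a boundary layer estimate and an argument by contradiction. Finally, an $\eps$-uniform Poincar\'e inequality is needed, and is derived from the extension theorem of \cite{Acerbi}.

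All of these steps can be omitted, because the comparison field on $\Omega$ only has to be close to $v$ in $\oeps$, and need not coincide with it. In each cell, the classical Korn inequality approximates $v$ by an affine map whose frozen strain is zero. The maps of two adjacent cells are close to each other, since both are close to $v$ on the solid part of the common face. Hence the maps meeting at a vertex of the grid almost agree there. We choose one of their values, or zero on the Dirichlet boundary, and interpolate. The topology of the holes plays no role in this construction.

\medskip
\noindent\textbf{Literature overview:}
On a fixed domain, Korn's inequality with variable coefficients goes back to Neff \cite{Neff}, and to Pompe \cite{Pompe} for continuous coefficients. Uniformity over compact families was observed by Mielke and Roub\'{\i}\v{c}ek \cite[Theorem 3.3]{MR}. From \cite{Gahn} we keep the cellwise freezing of $A$, the reduction to Pompe's inequality, and the separate treatment of finitely many large $\eps$.

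For constant coefficients, the approach by extension is presented in \cite{OSY}. Replacing extension by interpolation is a known idea in that setting: Griso, Khilkova, Orlik and Sivak \cite{GKOS} used it to prove Korn inequalities for perforated linearly elastic structures, and their work is the closest to ours in method. Multilinear interpolation on the $\eps$-grid is also a standard tool of the unfolding method \cite{CDG}. Making a piecewise affine field continuous through its nodal values, with an error controlled by the jumps, is a finite element technique; Brenner \cite{Brenner} applied it to Korn inequalities. What we add is the observation that this construction, stated for arbitrary affine maps, does not see the coefficient $A$ at all and yields the whole of Gahn's theorem.

\medskip
\noindent In summary, the proof consists of:
\begin{itemize}
\item the classical Korn inequality on the reference cell and Pompe's inequality on fixed domains, both of which also underlie \cite{Gahn};
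\item an elementary interpolation estimate, which needs only the trace inequality on the reference cell;
\item the absorption of the error caused by freezing $A$.
\end{itemize}

Section \ref{sec:geometry} describes the geometry, Section \ref{sec:main} states the theorem, and Section \ref{sec:proof} contains the complete proof. Appendix \ref{sec:aux} is optional. It derives Pompe's inequality from the classical Korn inequality.

\subsection{Notations}

Throughout, $n\ge2$ and $p\in(1,\infty)$. A Lipschitz domain is bounded, open and connected. By $W^{1,p}_{\Sigma}(U)$ we mean the functions in $W^{1,p}(U)$ with zero trace on $\Sigma\subset\partial U$. Matrices carry the Frobenius norm, and $\sym G:=\frac12(G+G^\top)$. We put $e(u):=\sym\nabla u$ and $e_A(u):=\sym(A\nabla u)$, so that pointwise
\begin{align}\label{ineq:perturbation}
|e_A(u)-e_B(u)|\le|A-B|\,|\nabla u|.
\end{align}
For $h>0$ we use the scaled norm
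\begin{align*}
\|u\|_{h,U}^p:=h^{-p}\|u\|_{L^p(U)}^p+\|\nabla u\|_{L^p(U)}^p .
\end{align*}
It is the norm of $W^{1,p}(U)$ if $h=1$, and dominates that norm if $h\le1$.

\section{Microscopic geometry}
\label{sec:geometry}

We work in the setting of \cite[Section 2]{Gahn}. Let $\Omega=\prod_{i=1}^n(a_i,b_i)$ with integers $a_i<b_i$, and let $\eps$ run through a sequence tending to zero with $\eps^{-1}\in\N$. The solid part of $Y:=(0,1)^n$ is a Lipschitz domain $Y_s\subset Y$ whose boundary meets opposite faces of $Y$ in matching sets. The cells and their solid parts are
\begin{align*}
Q_k:=\eps(Y+k),\qquad S_k:=\eps(Y_s+k),\qquad k\in K_\eps:=\{k\in\Z^n:\eps(Y+k)\subset\Omega\}.
\end{align*}
The perforated domain $\oeps:=\operatorname{int}\bigcup_{k\in K_\eps}\overline{S_k}$ is assumed to be a Lipschitz domain. It differs from $\bigcup_k S_k$ by a null set. Nothing is assumed about the connectedness of $\Omega\setminus\oeps$.

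A \emph{face} is a relatively open $(n-1)$-dimensional face of a cell. The Dirichlet boundary $\Gamma^D\subset\partial\Omega$ is a fixed set of positive surface measure. For each $\eps$ it is a union of faces, called \emph{Dirichlet faces}, together with a null set. The relative interior of $\partial\oeps\cap\Gamma^D$ is denoted by $\gD$.

\begin{remark}
In \cite{Gahn} the Lipschitz hypothesis is phrased in terms of the boundaries of the perforations. It is used there in the above form, for $Y_s$ in Sections 4 and 5, and for $\oeps$ in Sections 4 and 6 and Appendix C.
\end{remark}

We record how neighboring cells are joined. Let $\mathbf e_i$ be the $i$-th unit vector, and let $\Sigma_i$ consist of those points of the face $\{y_i=0\}$ of $Y$ which are interior to $\overline{Y_s}\cup(\overline{Y_s}-\mathbf e_i)$. This set is relatively open. It is nonempty, since for $\eps\le\frac12$ the connected open set $\oeps$ has to cross a face orthogonal to $\mathbf e_i$. Every face $F$ orthogonal to $\mathbf e_i$ contains exactly one copy $F_s=\eps(\Sigma_i+m)$ with $m\in\Z^n$, and $F_s\subset\partial S_k$ whenever $F$ is a face of $Q_k$. Moreover, $F_s\subset\oeps$ if $F$ is shared by two cells, and $F_s\subset\gD$ if $F$ is a Dirichlet face. Thus every $v\in W^{1,p}_{\gD}(\oeps)^n$ has the following properties:
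\begin{itemize}
\item[(T1)] If $F$ is a common face of $Q_k$ and $Q_l$, the traces of $v|_{S_k}$ and $v|_{S_l}$ agree on $F_s$.
\item[(T2)] If $F$ is a Dirichlet face of $Q_k$, the trace of $v|_{S_k}$ vanishes on $F_s$.
\end{itemize}

\section{Main result}
\label{sec:main}

\begin{theorem}[{\cite[Theorem 3.1]{Gahn}}]\label{thm:main}
Let $p\in(1,\infty)$ and $\mu_0>0$, and let $\F$ be a compact subset of $C^0(\overline\Omega)^{n\times n}$ whose elements satisfy $\det A>\mu_0$ in $\overline\Omega$. There is a constant $C_\F$, independent of $\eps$, with
\begin{align*}
\|v\|_{W^{1,p}(\oeps)}\le C_\F\|e_A(v)\|_{L^p(\oeps)}
\qquad\text{for all } A\in\F \text{ and } v\in W^{1,p}_{\gD}(\oeps)^n .
\end{align*}
\end{theorem}

\section{Korn inequality in perforated domains}
\label{sec:proof}

\subsection{Known inequalities on fixed domains}

The classical Korn inequality states that for a Lipschitz domain $U$ and $u\in W^{1,p}(U)^n$ there is an affine map $\rho$ with $e(\rho)=0$ and
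\begin{align*}
\|u-\rho\|_{W^{1,p}(U)}\le C(U,p)\|e(u)\|_{L^p(U)},
\end{align*}
see for example \cite{DRS}. We use it in the following form.

\begin{lemma}\label{lem:local}
Let $V=x_0+hU$ with a Lipschitz domain $U$ and $h>0$, and let $B\in\R^{n\times n}$ be invertible. For every $u\in W^{1,p}(V)^n$ there is an affine map $r$ with
\begin{align*}
e_B(r)=0,\qquad \|u-r\|_{h,V}\le C(U,p)\,|B^{-1}|\,\|e_B(u)\|_{L^p(V)}.
\end{align*}
\end{lemma}
\begin{proof}
Rescale to $V=U$, apply the classical inequality to $Bu$, and put $r:=B^{-1}\rho$.
\end{proof}

\begin{lemma}[\cite{Pompe,MR}]\label{lem:fixed}
Let $U\subset\Omega$ be a Lipschitz domain, let $\Sigma\subset\partial U$ have nonempty relative interior, and let $\F$ be as in Theorem \ref{thm:main}. Then
\begin{align*}
\|u\|_{W^{1,p}(U)}\le C(U,\Sigma,\F,p)\,\|e_A(u)\|_{L^p(U)}
\qquad\text{for all } A\in\F \text{ and } u\in W^{1,p}_\Sigma(U)^n.
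\end{align*}
\end{lemma}
\begin{proof}
For a single $A$, with a constant $C_A$, this is \cite[Corollary 4.1]{Pompe}; see also Appendix \ref{sec:aux}. (Pompe multiplies $\nabla u$ by the coefficient from the right. This is equivalent, since $e_A(u)=A\sym(\nabla u\,A^{-\top})A^\top$.) By \eqref{ineq:perturbation}, the constant $2C_A$ works for all coefficients in the ball of radius $1/(2C_A)$ around $A$. Finitely many such balls cover $\F$.
\end{proof}

\subsection{Interpolation of cellwise affine maps}

If a cellwise affine map is close to a Sobolev function on $\oeps$, then it is comparably close to a Sobolev function on all of $\Omega$. No coefficient appears in this statement.

\begin{proposition}\label{prop:interpolation}
Let $v\in W^{1,p}_{\gD}(\oeps)^n$, and let $r_k:\R^n\to\R^n$, $k\in K_\eps$, be arbitrary affine maps. Then there is $w\in W^{1,p}_{\Gamma^D}(\Omega)^n$ with
\begin{align*}
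\sum_{k\in K_\eps}\|w-r_k\|_{\eps,Q_k}^p\le C\sum_{k\in K_\eps}\|v-r_k\|_{\eps,S_k}^p,
\end{align*}
where $C$ depends only on $n$, $p$ and $Y_s$.
\end{proposition}
\begin{proof}
The substitution $x=\eps y$ produces the same factor $\eps^{n-p}$ on both sides. As no constant below depends on the box $\Omega$, we may assume $\eps=1$. Put $d_k:=\|v-r_k\|_{W^{1,p}(S_k)}$.

\emph{Faces.} Since $F_s$ is a nonempty open subset of the face $F$, both $\max_{\overline F}|\cdot|$ and $\|\cdot\|_{L^p(F_s)}$ are norms on the finite-dimensional space of affine maps on $F$. They are equivalent with a uniform constant, because up to translation there are only $n$ pairs $(F,F_s)$. If $F$ is a common face of $Q_k$ and $Q_l$, then (T1) and the trace inequality on $Y_s$ give
\begin{align}\label{ineq:inner_face}
\max_{\overline F}|r_k-r_l|\le C\|(v-r_l)-(v-r_k)\|_{L^p(F_s)}\le C(d_k+d_l).
\end{align}
If $F$ is a Dirichlet face of $Q_k$, then (T2) gives in the same way
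\begin{align}\label{ineq:Dirichlet_face}
\max_{\overline F}|r_k|\le C\|v-r_k\|_{L^p(F_s)}\le Cd_k.
\end{align}

\emph{Vertices.} For a vertex $z\in\Z^n\cap\overline\Omega$ let $K(z):=\{k\in K_\eps: z\in\overline{Q_k}\}$. Set $w(z):=0$ if $z$ is a vertex of a Dirichlet face. Otherwise set $w(z):=r_l(z)$ for one arbitrarily chosen $l\in K(z)$. Since $\Omega$ is a box, $K(z)$ is a product of $n$ sets, each consisting of one integer or two consecutive integers. Changing one coordinate at a time, we can therefore pass between any two cells at $z$ across at most $n$ common faces, all of which have $z$ as a vertex. Hence \eqref{ineq:inner_face} and \eqref{ineq:Dirichlet_face} yield
\begin{align}\label{ineq:vertex}
|w(z)-r_k(z)|\le C\sum_{l\in K(z)}d_l\qquad\text{for all }k\in K(z).
\end{align}

\emph{Cells.} On each closed cell let $w$ be the multilinear interpolant of the values $w(z)$, that is, the interpolant which is affine in each variable separately. Its restriction to a face is determined by the values at the vertices of that face. So $w$ is continuous and piecewise polynomial, and it vanishes on every Dirichlet face. In particular, $w\in W^{1,p}_{\Gamma^D}(\Omega)^n$. On $Q_k$ the difference $w-r_k$ is again affine in each variable, so its norm is controlled by its values at the vertices. By \eqref{ineq:vertex},
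\begin{align*}
\|w-r_k\|_{W^{1,p}(Q_k)}^p\le C\max_{z\in\Z^n\cap\overline{Q_k}}|w(z)-r_k(z)|^p\le C\sum_{l\in K_\eps,\ |l-k|_\infty\le1}d_l^p .
\end{align*}
Summing over $k$ proves the claim, since each $l$ occurs at most $3^n$ times.
\end{proof}

\subsection{The $\eps$-uniform inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All constants $C$ below are independent of $\eps$, $A$ and $v$. Since $\F$ is compact and $\det A>\mu_0$, the fields $A$ and $A^{-1}$ are bounded uniformly in $A\in\F$. By the Arzel\`a--Ascoli theorem,
\begin{align*}
\omega(\eps):=\sup\left\{|A(x)-A(x')| : A\in\F,\ x,x'\in\overline\Omega,\ |x-x'|\le\sqrt n\,\eps\right\}\to0\quad\text{as }\eps\to0 .
\end{align*}
Fix $A\in\F$ and $v\in W^{1,p}_{\gD}(\oeps)^n$. Let $A_\eps:=A(\eps k)$ on $Q_k$, so that $|A-A_\eps|\le\omega(\eps)$, and put $\eta:=\|e_{A_\eps}(v)\|_{L^p(\oeps)}$.

Lemma \ref{lem:local} with $U=Y_s$, $V=S_k$ and $B=A(\eps k)$ provides affine maps $r_k$ with $e_{A_\eps}(r_k)=0$ in $Q_k$. Let $w$ be the corresponding field from Proposition \ref{prop:interpolation}. Together, the two estimates read
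\begin{align*}
\sum_{k\in K_\eps}\left(\|v-r_k\|_{\eps,S_k}^p+\|w-r_k\|_{\eps,Q_k}^p\right)\le C\eta^p .
\end{align*}
We have $v-w=(v-r_k)-(w-r_k)$ in $S_k$ and $e_{A_\eps}(w)=e_{A_\eps}(w-r_k)$ in $Q_k$. Therefore
\begin{align}\label{ineq:comparison}
\|v-w\|_{W^{1,p}(\oeps)}+\|e_{A_\eps}(w)\|_{L^p(\Omega)}\le C\eta .
\end{align}
Let $N:=\|v\|_{W^{1,p}(\oeps)}+\|w\|_{W^{1,p}(\Omega)}$. We apply Lemma \ref{lem:fixed} to $w$, with the fixed pair $(U,\Sigma)=(\Omega,\Gamma^D)$. Using \eqref{ineq:comparison} and \eqref{ineq:perturbation}, we find
\begin{align*}
N\le 2\|w\|_{W^{1,p}(\Omega)}+C\eta
&\le C\left(\|e_A(w)\|_{L^p(\Omega)}+\eta\right)\\
&\le C\left(\eta+\omega(\eps)N\right)
\le C_*\left(\|e_A(v)\|_{L^p(\oeps)}+\omega(\eps)N\right),
\end{align*}
with $C_*$ independent of $\eps$, $A$ and $v$. Whenever $C_*\omega(\eps)\le\frac12$, the last term can be absorbed, and the theorem holds with the constant $2C_*$. Since $\eps^{-1}\in\N$, only finitely many values of $\eps$ remain. For these we use Lemma \ref{lem:fixed} with $(U,\Sigma)=(\oeps,\gD)$, and we let $C_\F$ be the largest of the finitely many constants obtained.
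\end{proof}

\appendix

\section{Auxiliary result: the inequality on a fixed domain}
\label{sec:aux}

For completeness we prove the result quoted from \cite{Pompe}, namely Lemma \ref{lem:fixed} for a single coefficient $A$. The argument follows the usual scheme of localization, compactness and unique continuation, and no novelty is claimed for it.

\begin{proof}
\emph{Reduction to uniqueness.} Lemma \ref{lem:local} and the equivalence of norms on affine maps give one constant $C_1$ such that
\begin{align*}
\|u\|_{W^{1,p}(U)}\le C_1\left(\|e_B(u)\|_{L^p(U)}+\|u\|_{L^p(U)}\right)
\end{align*}
for all $u\in W^{1,p}(U)^n$ and all matrices $B\in A(\overline U)$. Choose a finite smooth partition of unity $(\phi_j)$ on $\overline U$ and matrices $B_j\in A(\overline U)$ with $|A-B_j|\le1/(2C_1)$ on $\overline U\cap\operatorname{supp}\phi_j$. Apply the inequality to $\phi_ju$ and $B_j$, replace $B_j$ by $A$ using \eqref{ineq:perturbation}, and absorb the error. The product rule and summation over $j$ give
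\begin{align}\label{ineq:second_Korn}
\|u\|_{W^{1,p}(U)}\le C\left(\|e_A(u)\|_{L^p(U)}+\|u\|_{L^p(U)}\right).
\end{align}
If the assertion fails, there are $u_m\in W^{1,p}_\Sigma(U)^n$ of norm one with $e_A(u_m)\to0$ in $L^p$. By Rellich's theorem and \eqref{ineq:second_Korn}, a subsequence converges in $W^{1,p}_\Sigma(U)^n$ to some $u\ne0$ with $e_A(u)=0$. We show that this is impossible.

\emph{Uniqueness.} Extend $A$ continuously to $\R^n$. Take a ball $D$ centered in the relative interior of $\Sigma$, so small that $D\cap\partial U\subset\Sigma$ and that $A$ is invertible on the closure of $U':=U\cup D$. Extended by zero, $u$ lies in $W^{1,p}(U')^n$, satisfies $e_A(u)=0$, and vanishes on the nonempty open set $D\setminus\overline U$.

Let $D_h(x)$ be the ball of radius $h$ around $x$, and let $\omega_A$ be the modulus of continuity of $A$ on $\overline{U'}$. Suppose that $D_{2h}(x)\subset U'$ and $u=0$ in $D_h(x)$. Take $r$ from Lemma \ref{lem:local} with $V=D_{2h}(x)$ and $B=A(x)$. As $\nabla r$ is constant, we have $\|\nabla r\|_{L^p(D_{2h}(x))}=2^{n/p}\|\nabla(u-r)\|_{L^p(D_h(x))}$. Hence, by \eqref{ineq:perturbation},
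\begin{align*}
\|\nabla u\|_{L^p(D_{2h}(x))}\le(1+2^{n/p})\|\nabla(u-r)\|_{L^p(D_{2h}(x))}\le C\omega_A(2h)\|\nabla u\|_{L^p(D_{2h}(x))}.
\end{align*}
For $h$ below a threshold independent of $x$, this forces $u=0$ in $D_{2h}(x)$, and so in $D_h(x')$ whenever $|x'-x|\le h$. Every point of $U'$ can be reached from $D\setminus\overline U$ by a path in $U'$. Choosing $h$ small enough for this path and following it in steps of length at most $h$, we see that $u$ vanishes near its endpoint. Thus $u=0$, a contradiction.
\end{proof}

\end{document}
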